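# Quantum Markov Decision Processes with Memory: Verification, Sharp Approximations, and Average Cost

Claude

*Autonomous unpublished manuscript*

**Abstract.** Saldi, Sanjari and Yüksel proved a verification theorem for discounted quantum Markov decision processes (q-MDPs) with unrestricted policies, and concluded that Markov policies suffice. In this paper we extend the verification theorem to all of their quantum policy classes, for controllers that carry a quantum memory, and we determine how much memory is needed. For open-loop and for classical-state-preserving policies, on spaces of fixed dimension, $\Theta(\log(1/\varepsilon)/(1-\beta))$ qubits are necessary in the worst case, and always sufficient, for normalized error $\varepsilon$ at discount factor $\beta$. For open-loop policies the leading constants agree in the limit of large action spaces. We also embed every quantum observable MDP (QOMDP) with linear cost exactly into a finite-dimensional q-MDP. Finally, we show that the long-run average cost problem has a uniform value for open-loop policies with unbounded quantum memory, with no ergodicity assumption.

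## 1. Introduction

In this paper we study how much of the past an optimal controller of a q-MDP has to store.

The model was introduced by Saldi, Sanjari and Yüksel [1]. Their verification theorem gives a dynamic programming equation and an optimal Markov policy when every quantum channel is an allowed control. They then define two restricted classes, the open-loop and the classical-state-preserving closed-loop (CSP) policies. These classes are Markov by definition, so the theorem does not say whether memory helps within them. The average cost is left in [1] for future work.

The sequel [2] treats the two Markov classes by semidefinite programming. It also notes that the history-dependent policies of [1], which act on a tensor product of past states, may not be physically realizable. We use the realizable notion, in which the controller keeps a quantum register from one stage to the next.

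An earlier model is the QOMDP of Barry, Barry and Aaronson [3], whose actions and observations are classical. Tamon and Xie [4] showed that its discounted value can be approximated. In [1], QOMDPs are represented as q-MDPs only approximately, on spaces whose dimension diverges as the error vanishes. For classical partially observed MDPs (POMDPs), lower bounds on the loss caused by finite memory were recently given in [5].

Controllers with quantum memory are known as quantum strategies or combs, and over a finite horizon they can be optimized by semidefinite programming [6, 7, 8]. Our verification theorem adapts that technique. The memory needed to implement a prescribed strategy is studied in [9]. We ask instead for the memory that every nearly optimal policy needs against a time-homogeneous system of fixed dimension.

Our lower bound uses the idea of Aharonov et al. [10] of testing entanglement with quantum expanders. Anshu et al. [11] turned that test into a streaming test with constant memory. We need a variant in which the controller chooses the lengths of the two tested blocks. We prove it directly, by an argument of the kind used for relative property (T) [12].

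For the average cost, the uniform value exists in finite POMDPs [13] and in nonexpansive problems on precompact state spaces [14]. With unbounded quantum memory the joint state of system and controller has unbounded dimension, and this precompactness is not available. We combine the invariant measure method of Venel and Ziliotto [15] with the recovery theorem of Fawzi and Renner [16], which takes the place of compactness.

### 1.1 Contributions

- In Section 3 we prove a verification theorem for every class of policies that preserves an algebra of observables (Theorem 3.1). The unrestricted case of [1] is then solved in closed form (Corollary 3.2).
- In Section 4 we embed any QOMDP with linear cost, dimension $d$ and observation set $Y$ exactly into a q-MDP with CSP policies, of dimension at most $256d^6|Y|+1$ (Theorem 4.2).
- In Section 5 we prove matching upper and lower bounds on the memory required for near optimality (Theorem 5.1 and Corollary 5.2). In particular, Markov policies are not sufficient in either restricted class.
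- In Section 6 we prove that the finite-horizon, vanishing-discount and average cost values coincide for open-loop policies with unbounded memory, and that one policy is nearly optimal for all three (Theorem 6.1).

## 2. Quantum Markov Decision Processes with Memory

### 2.1 The Model

All Hilbert spaces are finite dimensional. We write $|X|$ for the dimension of $X$, $XA$ for $X\otimes A$, $\mathcal L(X)$ for the operators on $X$, and $\mathcal D(X)$ for the density operators. Identity factors are usually omitted. Standard facts about channels, entropy and semidefinite programs can be found in [19].

A q-MDP consists of a state space $X$, an action space $A$ with $|A|\ge2$, a channel $\mathcal N$ from $XA$ to $X$, a Hermitian cost operator $c$ on $XA$, and an initial state $\rho_0$. After an affine change of the cost we assume $0\preceq c\preceq I$.

### 2.2 Classes of Policies

Let $\mathcal B\subset\mathcal L(X)$ be a unital $*$-subalgebra. It consists of the observables that the controller must not disturb.

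**Definition 2.1.** A *$\mathcal B$-policy* $\gamma$ consists of memory spaces $M_0=\mathbb C,M_1,M_2,\dots$ and channels $\gamma_t$ from $XM_t$ to $XAM_{t+1}$ such that
$$\gamma_t^\dagger(b\otimes I)=b\otimes I\qquad\text{for all }b\in\mathcal B. \tag{1}$$
It *uses $q$ qubits* if $|M_t|\le2^q$ for all $t$. The value $q=\infty$ imposes no bound.

The joint states, stage costs and discounted cost are
$$\tau_0=\rho_0,\qquad \tau_{t+1}=\mathcal N(\gamma_t(\tau_t)),\qquad C_t=\operatorname{Tr}[c\,\gamma_t(\tau_t)],\qquad V(\gamma,\rho_0)=\sum_{t\ge0}\beta^tC_t,$$
where $0<\beta<1$. Let $V_q(\rho_0)$ be the infimum over $\mathcal B$-policies that use $q$ qubits, and put $V^*=V_\infty$.

**Proposition 2.2.** *Condition (1) holds if and only if every Kraus operator $K$ of $\gamma_t$ satisfies $Kb=bK$ for all $b\in\mathcal B$. For $q=0$, the choices*
$$\mathcal B=\mathbb CI,\qquad \mathcal B=\mathcal L(X),\qquad \mathcal B=\{\text{operators diagonal in a fixed classical basis}\}$$
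*give, respectively, the Markov, open-loop and CSP policies of [1].*

*Proof.* The commutation relations clearly imply (1). Conversely, (1) gives
$$\sum_l(bK_l-K_lb)^\dagger(bK_l-K_lb)=\gamma_t^\dagger(b^\dagger b)-\gamma_t^\dagger(b^\dagger)b-b^\dagger\gamma_t^\dagger(b)+b^\dagger b=0 .$$

Now let $q=0$. For the first algebra (1) is automatic, and for the second it says $\operatorname{Tr}_A\circ\gamma_t=\mathrm{id}$. For the third, put $F_x=\gamma_t^\dagger(|x\rangle\langle x|\otimes I)$. The CSP condition is $\operatorname{Tr}_A\gamma_t(|y\rangle\langle y|)=|y\rangle\langle y|$ for all $y$. It is equivalent to $\langle y|F_x|y\rangle=\delta_{xy}$ for all $x,y$. Since $F_x\succeq0$, this means $F_x=|x\rangle\langle x|$. ∎

We keep the names *unrestricted*, *open-loop* and *CSP* for these three algebras when $q>0$. An open-loop policy has Kraus operators $I_X\otimes K$. It learns nothing about the system, but its actions may be entangled across time.

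## 3. A Verification Theorem for All Policy Classes

The appropriate state variable is the joint state of the system and of everything that it has discarded. Like the state in [1], it evolves deterministically and can be computed offline.

Fix an isometry $U:XA\to XE$ with $\mathcal N(\sigma)=\operatorname{Tr}_EU\sigma U^\dagger$ and $|E|\le|X|^2|A|$. For any space $R$ and any $\rho\in\mathcal D(XR)$, define
$$\mathsf A(\rho)=\{\sigma\in\mathcal D(XAR):\ \operatorname{Tr}(\xi\sigma)=\operatorname{Tr}(\xi\rho)\ \text{ for all }\xi\in\mathcal B\otimes\mathcal L(R)\}.$$
This set is compact, and it contains $\rho\otimes\pi$ for every $\pi\in\mathcal D(A)$. On bounded functions on the disjoint union of the sets $\mathcal D(X\otimes\mathbb C^r)$, $r\geq 1$, define
$$\mathbb LF(\rho)=\inf_{\sigma\in\mathsf A(\rho)}\big[\operatorname{Tr}(c\sigma)+\beta F(U\sigma U^\dagger)\big]. \tag{2}$$
The operator $\mathbb L$ is a $\beta$-contraction in the supremum norm. Denote its fixed point by $\widehat V$.

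Let $\hat\rho_0\in\mathcal D(XR_0)$ purify $\rho_0$, with $|R_0|=|X|$, and put $R_{t+1}=ER_t$. Call a sequence $(\sigma_t)$ *feasible* if $\sigma_t\in\mathsf A(\hat\rho_t)$ for all $t$, where $\hat\rho_{t+1}=U\sigma_tU^\dagger$.

**Theorem 3.1.** *The following hold for every algebra $\mathcal B$.*

*(a) We have $V^*(\rho_0)=\widehat V(\hat\rho_0)$, and the infimum in (2) is attained for $F=\widehat V$. Every feasible sequence that attains it at each stage is generated by an optimal policy with $|M_t|\le(|X|^2|A|)^t$.*

*(b) We have $V^*(\rho_0)=\sup\operatorname{Tr}(\xi_0\hat\rho_0)$, where the supremum is over bounded sequences of Hermitian operators $\xi_t\in\mathcal B\otimes\mathcal L(R_t)$ satisfying*
$$\xi_t\otimes I_A\preceq c+\beta U^\dagger\xi_{t+1}U,\qquad t\ge0. \tag{3}$$

*Proof.* Run any policy from $\hat\rho_0$ with $U$ in place of $\mathcal N$. By (1), the resulting states on $XAR_t$ form a feasible sequence, and $C_t=\operatorname{Tr}(c\sigma_t)$.

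Conversely, we realize a given feasible sequence by induction. Suppose that the state at time $t$ is a vector $\psi\in XR_tM_t$ purifying $\hat\rho_t$. Choose a purification $\varphi\in XAR_tM_{t+1}$ of $\sigma_t$ with
$$|M_{t+1}|\le|X||A||R_t|\le(|X|^2|A|)^{t+1}.$$
The two vectors define the same state on the algebra $\mathcal B\otimes\mathcal L(R_t)$. Hence $\xi\psi\mapsto\xi\varphi$, for $\xi$ in this algebra, is a well-defined isometry on an invariant subspace. Extended by zero, it is a partial isometry that intertwines the two actions of the algebra. It therefore has the form $K\otimes I_{R_t}$, with $Kb=bK$ for $b\in\mathcal B$.

The projection $\Pi=I-K^\dagger K$ commutes with $\mathcal B$ and annihilates $\psi$. Fix a unit vector $e\in AM_{t+1}$ and a basis $\{|i\rangle\}$ of $M_t$. The Kraus operators $K$ and $(I_X\otimes|e\rangle\langle i|)\Pi$ define a channel that satisfies (1) and maps $\psi$ to $\varphi$. Since $U\varphi$ purifies $\hat\rho_{t+1}$, the induction continues.

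Let $F(\rho)$ be the least discounted cost of a feasible sequence starting from $\rho$. The minimum exists because these sequences form a nonempty compact set in the product topology, on which the cost is continuous. Splitting off the first stage gives $F=\mathbb LF$, with the infimum attained. Thus $F=\widehat V$. A sequence that attains the infimum at each stage has cost $\widehat V(\hat\rho_0)$, by telescoping. This proves (a).

For (b), pair (3) with a feasible $\sigma_t$ to obtain
$$\operatorname{Tr}(\xi_t\hat\rho_t)\le\operatorname{Tr}(c\sigma_t)+\beta\operatorname{Tr}(\xi_{t+1}\hat\rho_{t+1}).$$
Telescoping gives $\operatorname{Tr}(\xi_0\hat\rho_0)\le V^*(\rho_0)$.

For the reverse inequality, minimize $\sum_{t<T}\beta^t\operatorname{Tr}(c\sigma_t)$ over $\sigma_t\succeq0$ subject to the linear constraints that define feasibility. These constraints already imply $\operatorname{Tr}\sigma_t=1$. This is a feasible semidefinite program with value at least $V^*(\rho_0)-\beta^T/(1-\beta)$. With multipliers $\beta^t\xi_t$ and $\xi_T=0$, its Lagrangian is
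$$\operatorname{Tr}(\xi_0\hat\rho_0)+\sum_{t<T}\beta^t\operatorname{Tr}\big[(c+\beta U^\dagger\xi_{t+1}U-\xi_t\otimes I_A)\sigma_t\big].$$
So its dual maximizes $\operatorname{Tr}(\xi_0\hat\rho_0)$ subject to (3) for $t<T$. The choice $\xi_t=-I$ for $t<T$ is strictly feasible, so there is no duality gap. Since $c\succeq0$, every dual feasible point extends by zeros to a solution of (3). Letting $T\to\infty$ proves (b). ∎

**Corollary 3.2.** *For unrestricted policies, $V^*=V_0=\lambda_{\min}(c)/(1-\beta)$. One stationary Markov policy is optimal for all $\rho_0$ and $\beta$.*

*Proof.* Here $\mathsf A(\rho)=\mathcal D(XAR)$, so this constant is the fixed point of (2). It is attained by the channel that replaces its input with a lowest eigenvector of $c$. ∎

This recovers the verification theorem of [1], because the history-dependent policies defined there also pay at least $\lambda_{\min}(c)$ at each stage. It also shows that the dynamics affect the optimal cost only in the restricted classes.

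## 4. Comparison with QOMDPs: An Exact Embedding

A CSP controller may read the whole classical basis and apply any diagonal unitary. Nevertheless, a subsystem can be encoded so that tampering with it never pays. The construction borrows from quantum authentication [17], although here the key is stored in the register on which the controller acts. The proof is in the appendix.

**Proposition 4.1.** *Consider a q-MDP with $X=\mathcal H\otimes\mathbb C^Y$, $d=\dim\mathcal H$, and $\mathcal B=\mathcal L(\mathcal H)\otimes\operatorname{diag}(Y)$. There are a q-MDP on a space $X'$ with $|X'|\le256d^6|Y|+1$ and the same action space, and a channel $\mathcal E$ from $X$ to $X'$, with the following properties. Start the new model at $\mathcal E(\rho_0)$, write $C'_t$ for its stage costs, and fix $q\le\infty$.*

*(a) For every $\mathcal B$-policy using $q$ qubits, there is a CSP policy using $q$ qubits with $C_t'=C_t/2$ for all $t$.*

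*(b) For every CSP policy using $q$ qubits, there is a $\mathcal B$-policy using $q$ qubits with $C_t/2\le C'_t$ for all $t$.*

A QOMDP on $\mathcal H$ has finitely many actions $a$, a finite observation set $Y$, and completely positive maps $\mathcal J_{a,y}$ such that each $\sum_y\mathcal J_{a,y}$ is a channel. Under action $a$, outcome $y$ occurs with probability $\operatorname{Tr}\mathcal J_{a,y}(\rho)$, and the next state is $\mathcal J_{a,y}(\rho)$ normalized. As in [3], the cost is linear: it equals $\operatorname{Tr}(c_a\rho)$, with $0\preceq c_a\preceq I$.

Let $J^*$ be the optimal discounted cost over randomized history-dependent policies. A QOMDP is a classical MDP on $\mathcal D(\mathcal H)$, so $J^*$ is also the optimum over the state feedback policies used in [1].

**Theorem 4.2.** *For every such QOMDP there are a q-MDP of dimension at most $256d^6|Y|+1$ and a channel $\mathcal E_0$ such that, under CSP policies,*
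$$J^*(\rho)=2V^*(\mathcal E_0(\rho))\qquad\text{for all }\rho\text{ and }\beta.$$

*Proof.* Take $X$ and $\mathcal B$ as in Proposition 4.1, let $A$ have a basis indexed by the actions, and put
$$\mathcal N(\sigma)=\sum_{a,y}\mathcal J_{a,y}\big(\langle a|\operatorname{Tr}_Y\sigma|a\rangle\big)\otimes|y\rangle\langle y|,\qquad c=\sum_ac_a\otimes|a\rangle\langle a|.$$
Start from $\rho\otimes|y_0\rangle\langle y_0|$ for some fixed $y_0$.

The Kraus operators of a $\mathcal B$-policy at time $t$ have the form $\sum_yI_{\mathcal H}\otimes|y\rangle\langle y|\otimes K_{l,y}$. By induction,
$$\tau_t=\sum_h\mathcal J_h(\rho)\otimes|y_t\rangle\langle y_t|\otimes\mu_h .$$
Here $h=(a_0,y_1,\dots,a_{t-1},y_t)$, the map $\mathcal J_h$ is the corresponding composition, and
$$\mu_{(h,a,y)}=\sum_l\langle a|K_{l,y_t}\mu_hK_{l,y_t}^\dagger|a\rangle$$
does not depend on $y$. The probabilities $\pi(a|h)=\operatorname{Tr}\mu_{(h,a,y)}/\operatorname{Tr}\mu_h$, chosen arbitrarily when $\mu_h=0$, define a QOMDP policy with the same expected stage costs.

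Conversely, a $\mathcal B$-policy can implement any QOMDP policy by storing $h$. The two values are therefore equal, and Proposition 4.1 completes the proof. ∎

Unlike the approximate embedding in [1], this one uses linearity of the cost and memory in the controller. In return it is exact, and its dimension is independent of the accuracy and of $\beta$.

**Remark 4.3.** A standard net argument shows that QOMDPs need little memory. For a deterministic policy $\pi$, write $(1-\beta)$ times its cost as $\operatorname{Tr}(\alpha_\pi\rho)$, where $0\preceq\alpha_\pi\preceq I$. If $a$ is its first action and $\pi_y$ is its continuation after $y$, then
$$\alpha_\pi=(1-\beta)c_a+\beta\sum_y\mathcal J_{a,y}^\dagger(\alpha_{\pi_y}).$$
For $0<\eta<1$, choose at most $(3/\eta)^{d^2}$ policies whose operators form an $\eta$-net of all the $\alpha_\pi$ in operator norm. Let the controller store one of them, play its first action, and round the continuation to the net. Since $\sum_y\mathcal J^\dagger_{a,y}(I)=I$, the normalized loss is at most $\sum_t\beta^t\eta$. Hence $d^2\log_2\frac{3}{\varepsilon(1-\beta)}$ bits, rounded up, suffice for loss $\varepsilon$. The next section shows that q-MDPs can require exponentially more as $\beta\uparrow1$.

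## 5. Finite-Memory Approximations of q-MDPs

Define the normalized loss due to a memory of $q$ qubits by
$$\Delta_q=(1-\beta)\big(V_q(\rho_0)-V^*(\rho_0)\big).$$

**Theorem 5.1.**

*(a) For every q-MDP and every $\mathcal B$, we have $\Delta_q\le\beta^{\lfloor q/\log_2(|X|^2|A|)\rfloor}$. For open-loop policies,*
$$\Delta_q\le\beta^{\,2q/\log_2|A|\,-\,1}.$$

*(b) For each integer $\ell\ge1$ there are a constant $\kappa_\ell>0$ and spaces $X,A$, with $|A|=2^{2\ell+1}$, such that for every $\beta\in(0,1)$ and every integer $q\ge0$, some q-MDP on these spaces satisfies*
$$\Delta_q\ \ge\ \kappa_\ell\,\frac{\beta^{\,q/\ell+8}}{1+(1-\beta)q}$$
*under open-loop policies. The same holds for CSP policies, with a larger space $X$ that again depends only on $\ell$.*

**Corollary 5.2.** *Let $q^*(\varepsilon,\beta)$ be the least $q$ such that $\Delta_q\le\varepsilon$ for all q-MDPs on the spaces of Theorem 5.1(b). Put $T_\varepsilon=\ln(1/\varepsilon)/\ln(1/\beta)$. As $\varepsilon\to0$, uniformly in $\beta\in[1/2,1)$,*
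$$(\ell-o(1))\,T_\varepsilon\ \le\ q^*(\varepsilon,\beta)\ \le\ (\ell+\tfrac12+o(1))\,T_\varepsilon$$
*for open-loop policies. For both open-loop and CSP policies, $q^*(\varepsilon,\beta)=\Theta\big(\log(1/\varepsilon)/(1-\beta)\big)$.*

*Proof.* The upper bounds follow from part (a), since $T_\varepsilon\ge\log_2(1/\varepsilon)\to\infty$. For the lower bound put $x=(q^*/\ell)\ln(1/\beta)$, so that $(1-\beta)q^*\le\ell x$. Part (b) gives $e^x(1+\ell x)\ge\kappa_\ell/(256\varepsilon)$. Hence $x\ge(1-o(1))\ln(1/\varepsilon)$. ∎

### 5.1 The Upper Bounds

*Proof of Theorem 5.1(a).* If a policy's discounted cost over the first $T$ stages is no larger than that of an optimal policy, its normalized loss is at most $\beta^T$. For the first bound, follow the policy of Theorem 3.1(a) for $T=\lfloor q/\log_2(|X|^2|A|)\rfloor$ stages. Then discard the memory and append a fixed action at each stage.

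For open-loop policies take $T=2\lfloor q/\log_2|A|\rfloor+1$. The cost of the first $T$ stages is linear in the joint state of the first $T$ actions, so it is minimized by a vector $\psi\in A^{\otimes T}$. We generate $\psi$ sequentially, as in [18]. Let $M_t$ be the support of its marginal on the last $T-t$ factors. Then
$$M_0=\mathbb C\psi,\qquad M_t\subset AM_{t+1},\qquad |M_t|\le|A|^{\min(t,T-t)}\le2^q.$$
The inclusions $M_t\to AM_{t+1}$ are isometries, and they define the required policy. ∎

### 5.2 The Lower Bound

The system that we construct rewards long blocks of actions, provided that they pass an entanglement test.

A *site* consists of $\ell$ pairs of qubits. Its space $Q$ has dimension $4^\ell$. A *block* is a row of $n\ge1$ sites, and the $i$th pairs of its sites form *lane* $i$. The basis vectors of a lane are strings $(u_k,v_k)_{k=1}^n$ of elements of $\mathbb F_2^2$. On each lane consider four unitaries:

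- the permutation $\mathsf a:(u_k,v_k)_k\mapsto(u_k+v_{k+1},v_k)_k$, where $v_{n+1}=0$;
- the permutation $\mathsf r:(u_k,v_k)_k\mapsto(v_k,u_k+v_k)_k$;
- the two signs $(-1)^{u_1}$ and $(-1)^{v_1}$.

Add their conjugates by the Hadamard transform on all qubits. This gives $8\ell$ real orthogonal operators $g_s^{(n)}$ on the block. Each is a product of gates indexed by $k=1,\dots,n$. The $k$th gate acts on sites $k-1$ and $k$, or on site $1$ alone if $k=1$. It depends only on $s$ and on whether $k=1$.

The following proposition is proved in the appendix.

**Proposition 5.3.** *Let $n,m\ge1$, and let $\psi\in Q^{\otimes n}\otimes Q^{\otimes m}$ be a unit vector of Schmidt rank at most $4^{\ell n-1}$. Then*
$$\max_s\|(g_s^{(n)}\otimes g_s^{(m)})\psi-\psi\|\ge\frac1{60\ell}.$$

*Proof of Theorem 5.1(b).* **The model.** An action consists of a site and a marker qubit. The system has five registers:

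- an index $s\in\{1,\dots,8\ell\}$, initially uniformly random;
- a probe qubit, initially $|+\rangle$;
- a buffer holding one site, initially arbitrary;
- a flag bit, initially $0$;
- a mode with five values: first or later site of block 1, first or later site of block 2, and *done*. It starts at the first site of block 1.

Thus $|X|=160\,\ell\,4^\ell$. The channel $\mathcal N$ first dephases the index, flag, mode and marker. In the mode *done* it only discards the action. In the other modes it performs these steps.

1. Controlled on the probe, apply the current gate of $g_s$ to the buffer and the incoming site.
2. Discard the buffer's content and store the incoming site there.
3. If the site belongs to block 1, set the flag to $1$ with probability $\lambda$.
4. Update the mode, with marker $1$ ending the current block, and discard the marker.

Put
$$\kappa=\frac1{115200\,\ell^3},\qquad n_0=\Big\lceil\frac{q+2}{2\ell}\Big\rceil,\qquad\theta=(1-\lambda)^{n_0},$$
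where $\lambda\in(0,1)$ is chosen below. We compute with the cost
$$\tilde c=\Pi_{\rm done}\Big(|-\rangle\langle-|_{\rm probe}+\kappa(\Pi_{{\rm flag}=0}-\theta I)\Big).$$
The actual cost is $c=(\tilde c+\kappa I)/2$. It lies between $0$ and $I$, and passing to it halves all cost differences.

**The cost of a policy.** Fix an open-loop policy. Let $P(n,m)$ be the probability that its markers produce blocks of lengths $n$ and $m$. If the sites of these blocks are in the state $\psi$, the probe ends in $|-\rangle$ with probability
$$\frac1{8\ell}\sum_s\frac14\|(g_s^{(n)}\otimes g_s^{(m)})\psi-\psi\|^2. \tag{4}$$
Let $p_{n,m}$ be the average of (4) over the conditional state of the sites. The stage cost is
$$\tilde C_t=\sum_{n+m\le t}P(n,m)\Big[p_{n,m}+\kappa\big((1-\lambda)^n-\theta\big)\Big]. \tag{5}$$

**Policies using $q$ qubits.** Expand the policy in Kraus operators, and expand the trace over the final memory in a basis. This writes the state of the first $n+m$ actions as a mixture of vectors that factor through $M_n$ at the cut after the $n$th action. Each has Schmidt rank at most $2^q$ across this cut. Conditioning on the markers is a local operation and does not increase the rank.

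If $n\ge n_0$, then $2^q\le4^{\ell n-1}$. Proposition 5.3 and (4) then give $p_{n,m}\ge\kappa$, so the bracket in (5) is nonnegative. If $n<n_0$, the bracket is nonnegative because $(1-\lambda)^n\ge\theta$. Hence $\tilde C_t\ge0$ for all $t$.

**A better policy.** Put $j=\lceil1/(1-\beta)\rceil$, $n_1=n_0+j$ and $\lambda=1/n_1$. Send two blocks of length $n_1$ in the standard maximally entangled state. This state is fixed by $g\otimes g$ for every real orthogonal $g$, so (4) vanishes. The normalized discounted $\tilde c$-cost of this policy is
$$-\kappa\beta^{2n_1}\big(\theta-(1-\lambda)^{n_1}\big).$$
Since $n_0\le q/(2\ell)+2$, we have
$$\theta-(1-\lambda)^{n_1}\ge j\lambda(1-\lambda)^{n_1-1}\ge\frac{j}{en_1}\ge\frac1{3e(1+(1-\beta)q)}.$$
Also $j\le\beta/(1-\beta)+2$ and $\beta^{\beta/(1-\beta)}\ge e^{-1}$, which give $\beta^{2n_1}\ge e^{-2}\beta^{q/\ell+8}$. This proves the open-loop bound with constant $\kappa/(6e^3)$.

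**CSP policies.** Apply Proposition 4.1 with $|Y|=1$. It halves both $V_q$ and $V^*$, so $\kappa_\ell=\kappa/(12e^3)$ works for both classes. ∎

## 6. The Average Cost Criterion

For a class $\Gamma$ of policies, define
$$v_T=\inf_\Gamma\frac1T\sum_{t<T}C_t,\qquad v_\beta=\inf_\Gamma\,(1-\beta)\sum_{t\ge0}\beta^tC_t,\qquad\bar v=\inf_\Gamma\,\limsup_{T\to\infty}\frac1T\sum_{t<T}C_t .$$

**Theorem 6.1.** *For any q-MDP, let $\Gamma$ be either (i) the class of all open-loop policies, with unbounded memory, or (ii) the class of $\mathcal B$-policies using $q<\infty$ qubits, for any $\mathcal B$. Then*
$$\lim_{T\to\infty}v_T=\lim_{\beta\uparrow1}v_\beta=\bar v,$$
*uniformly in $\rho_0$. For each $\rho_0$ and $\varepsilon>0$, a single policy is $\varepsilon$-optimal for $\bar v$, for $v_T$ with all large $T$, and for $v_\beta$ with all $\beta$ close to $1$.*

Case (ii) includes the three Markov classes of [1], and it can also be deduced from Renault's theorem [14]. Case (i) is the new part. It uses the following consequence of [16, Theorem 5.1] and the Fuchs–van de Graaf inequality. For every state $z$ on a finite-dimensional space $XBC$, there is a channel $\mathcal R$ from $B$ to $BC$ such that
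$$\|z-\mathcal R(z_{XB})\|_1\le2\sqrt{H(X|B)_z-H(X|BC)_z}, \tag{6}$$
where conditional entropies are in nats.

*Proof.* We construct a compact metrizable space $Z$, continuous maps $S:Z\to Z$ and $f:Z\to[0,1]$, and a set $Z_0\subset Z$. The sequences $(f(S^tz))_{t\geq0}$ with $z\in Z_0$ will be exactly the stage cost sequences of policies in $\Gamma$. We then establish the following property.

> **(P)** For every $z^*$ in the closure of $\bigcup_tS^tZ_0$ and every $\delta>0$, there are $z'\in Z_0$ and $t_0$ such that $|f(S^{t_0+t}z')-f(S^tz^*)|\le\delta$ for all $t\ge0$.

**Step 1: case (ii).** By padding, we may take every memory space to be $M=\mathbb C^{2^q}$. Let $\mathcal U$ be the compact set of channels from $XM$ to $XAM$ that satisfy (1). Put $Z=\mathcal D(XM)\times\mathcal U^{\mathbb N}$ and $Z_0=\{\rho_0\otimes|0\rangle\langle0|\}\times\mathcal U^{\mathbb N}$. Let $S$ perform one stage and shift the channels, and let $f$ be the cost of that stage.

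To obtain (P), steer the state to within $\delta$ of the state of $z^*$, and then use the channels of $z^*$. Channels do not increase trace distance.

**Step 2: the space for case (i).** Let $Z$ consist of the sequences $z=(z_n)_{n\ge0}$ in which $z_n\in\mathcal D(XA^{\otimes n})$ is obtained from $z_{n+1}$ by tracing out the last action. Give $Z$ the product topology. A point of $Z$ describes the system together with all its future actions. Put $f(z)=\operatorname{Tr}(cz_1)$, and obtain $(Sz)_n$ by applying $\mathcal N$ to the system and the first action of $z_{n+1}$.

Let $Z_0$ consist of the points of the form $(\rho_0\otimes\omega_n)_n$. Every open-loop policy gives such a point. Conversely, purify each $\omega_n$ on a minimal space $M_n$. Uniqueness of purifications gives isometries $M_n\to AM_{n+1}$ that carry each purification to the next. These isometries form an open-loop policy.

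**Step 3: property (P) in case (i).** The numbers $h_n=H(X|A^{\otimes n})_{z_n^*}$ are nonincreasing by strong subadditivity, and they are at least $-\ln|X|$. Choose $k$ such that $h_k-h_n\le\delta^2/16$ for all $n\ge k$. By (6), there are channels $\mathcal R_n$ from $A^{\otimes k}$ to $A^{\otimes n}$ with
$$\|z_n^*-\mathcal R_n(z_k^*)\|_1\le\delta/2. \tag{7}$$

By a diagonal argument, there is a subsequence along which, for every $n\ge0$, the marginal channels onto the first $n$ outputs converge. Replace $\mathcal R_n$ by these limits. Then (7) holds for all $n\geq0$, and $\mathcal R_n$ is a marginal of $\mathcal R_{n+1}$.

Now choose $\omega$ and $t_0$ such that $z=S^{t_0}(\rho_0\otimes\omega)$ satisfies $\|z_k-z_k^*\|_1\le\delta/2$. Define a consistent sequence of action states by
$$\omega'_n=\omega_n\quad(n\le t_0),\qquad\omega'_{t_0+n}=(\mathrm{id}_{A^{\otimes t_0}}\otimes\mathcal R_n)(\omega_{t_0+k})\quad(n\geq0),$$
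and let $z'=\rho_0\otimes\omega'\in Z_0$. The channel $\mathcal R_n$ and the first $t_0$ transitions act on different registers, so $(S^{t_0}z')_n=\mathcal R_n(z_k)$. By (7), this state is within $\delta$ of $z_n^*$ for every $n$. Taking $n=t+1$ and using contractivity of channels proves (P).

**Step 4: conclusion.** Let $g=\min(\liminf_Tv_T,\liminf_\beta v_\beta)$. Take horizons or discount factors along which $g$ is approached, and points $z\in Z_0$ that are optimal for them up to vanishing errors. The probability measures
$$\frac1T\sum_{t<T}\delta_{S^tz}\qquad\text{or}\qquad(1-\beta)\sum_{t\geq0}\beta^t\delta_{S^tz}$$
have a weak limit point $\mu$. It is $S$-invariant, is carried by the closure in (P), and satisfies $\int f\,d\mu=g$.

By Birkhoff's theorem, that closure contains a point $z^*$ for which the averages of $f(S^tz^*)$ converge to a limit at most $g$. By (P), some policy then has average cost at most $g+\delta$. The upper limit of its Abel means is also at most $g+\delta$.

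Since $\delta$ is arbitrary, $v_T$ and $v_\beta$ both converge to $g$, and $\bar v\le g$. The inequality $\bar v\ge\lim_Tv_T$ is immediate. The policy just constructed, with $\delta=\varepsilon/2$, has the stated optimality properties. Finally, all the functions $v_T$ and $v_\beta$ are $1$-Lipschitz in $\rho_0$ for the trace norm, so the convergence is uniform. ∎

**Remark 6.2.** In the model of Section 5.2 take $\lambda=1/(n_0+1)$, so that $\theta\ge1/e$. By (5), the infimum of the average $\tilde c$-cost is $-\kappa\theta$, and no policy attains it. Thus $\varepsilon$ cannot be $0$ in Theorem 6.1. Policies using $q$ qubits have nonnegative $\tilde c$-cost, so they lose at least $\kappa/(2e)$ in the normalized model. Hence no fixed amount of memory approximates the average cost uniformly over models of this dimension.

## 7. Concluding Remarks

The dynamic programming principle of [1] extends to the open-loop and CSP classes, but the sufficiency of Markov policies does not. In the worst case, the number of qubits that a controller must store is proportional to the effective horizon $T_\varepsilon$, even though the system has fixed dimension. Despite this, the open-loop problem always has a uniform value.

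### 7.1 Open Problems

We have not settled whether the uniform value exists for CSP policies with unbounded memory. The recovery channel in Section 6 processes several future actions in advance, which is not possible when those actions depend on feedback. The leading constant in Corollary 5.2 for CSP policies is also open.

## 8. Appendix

### 8.1 Proof of Proposition 4.1

**The code.** Choose primes $p\in(2d^2,4d^2]$ and $p'\in(2d,4d]$. Let $Z=\mathbb F_p^2\times\mathbb F_{p'}^2$, so that $|Z|\le256d^6$. For $1\le x\le d$ and $1\le k,j\le2d$, choose distinct points $a_{x,k}$ on the parabola $\{(i,i^2)\}\subset\mathbb F_p^2$ and distinct points $b_j$ on the parabola in $\mathbb F_{p'}^2$. Both primes are odd, so a nonzero vector is the difference of at most one ordered pair of points on such a parabola.

Let $G$ be the key space, with basis $g=(k,j)$ and dimension $4d^2$. Define an isometry $W:\mathcal HG\to\mathbb C^Z$ by
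$$W|x,k,j\rangle=e^{\pi\mathrm ijx/d}\,|a_{x,k},b_j\rangle .$$
For $\alpha\in Z$, let $S_\alpha$ be translation by $\alpha$, and put $T_\alpha=W^\dagger S_\alpha W$. Then $T_0=I$, and for $\alpha\ne0$ two facts hold.

(E1) *$\operatorname{Tr}_GT_\alpha=0$.* An entry $\langle x',k,j|T_\alpha|x,k,j\rangle$ is nonzero only if $\alpha=(a_{x',k}-a_{x,k},0)$, which forces $x\ne x'$. In that case it equals $e^{\pi\mathrm ij(x-x')/d}$, and the sum over $j$ vanishes.

(E2) *At most $2d$ keys $g$ satisfy $T_\alpha|x,g\rangle\ne0$ for some $x$.* If the first component of $\alpha$ is nonzero, it determines $k$. Otherwise the second component is nonzero and determines $j$.

**The new model.** Let $X'=(\mathbb C^Z\otimes\mathbb C^Y)\oplus\mathbb C|\bot\rangle$. Its classical basis consists of $|\bot\rangle$ and the products of the *Fourier* basis of $\mathbb C^Z$ with the vectors $|y\rangle$. Put
$$\mathcal E(\tau)=W(\tau\otimes I_G/|G|)W^\dagger,\qquad\mathcal F(\sigma)=\operatorname{Tr}_G(W^\dagger\sigma W),$$
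where $W^\dagger|\bot\rangle=0$. Define
$$\mathcal N'(\sigma)=\mathcal E\mathcal N\mathcal F(\sigma)+\big(\operatorname{Tr}\sigma-\operatorname{Tr}\mathcal F(\sigma)\big)|\bot\rangle\langle\bot|,\qquad c'=\tfrac12\mathcal F^\dagger(c)+I-\mathcal F^\dagger(I).$$
Then $\mathcal N'$ is a channel and $0\preceq c'\preceq I$. Under CSP policies the state $\bot$ is absorbing.

A $\mathcal B$-policy has Kraus operators $I_{\mathcal H}\otimes K_l$. Use $I_{\mathbb C^Z}\otimes K_l$ in the new model, together with any admissible operation on the $\bot$ sector. This proves (a).

**One stage of a CSP policy.** The operators diagonal in the Fourier basis are the linear combinations of translations. So, away from $\bot$, a CSP channel $\gamma'$ has Kraus operators $\sum_\alpha S_\alpha\otimes K_{l,\alpha}$, where each $K_{l,\alpha}$ is diagonal in $y$. Tracing the completeness relation over $\mathbb C^Z$ gives $\sum_{l,\alpha}K_{l,\alpha}^\dagger K_{l,\alpha}=I$.

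Let $\bar\gamma$ be the trace-nonincreasing map with Kraus operators $I_{\mathcal H}\otimes K_{l,0}$. Its loss of trace is the positive functional
$$\eta(\tau)=\operatorname{Tr}\tau-\operatorname{Tr}\bar\gamma(\tau)=\sum_l\sum_{\alpha\ne0}\operatorname{Tr}(K_{l,\alpha}\tau K_{l,\alpha}^\dagger).$$
Put $D_l=\sum_{\alpha\ne0}T_\alpha\otimes K_{l,\alpha}$. By (E1), the cross terms between $\alpha=0$ and $\alpha\neq0$ vanish, so
$$\mathcal F\gamma'\mathcal E=\bar\gamma+\Xi,\qquad\Xi(\tau)=\sum_l\operatorname{Tr}_G\big[D_l(\tau\otimes I_G/|G|)D_l^\dagger\big].$$

For fixed $x$ and $g$, the vectors $T_\alpha|x,g\rangle$ are mutually orthogonal, and each has norm $0$ or $1$. For $\psi=\sum_x|x\rangle\otimes\psi_x$, the Cauchy–Schwarz inequality therefore gives
$$\|D_l(\psi\otimes|g\rangle)\|^2\le d\sum_x\sum_{\alpha\ne0}\|T_\alpha|x,g\rangle\|^2\,\|K_{l,\alpha}\psi_x\|^2 .$$
Average over the $4d^2$ keys using (E2), and sum over $l$. By linearity,
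$$\operatorname{Tr}\Xi(\tau)\le\tfrac12\eta(\tau)\qquad\text{for all }\tau\succeq0. \tag{8}$$

**Comparison of costs.** Under a CSP policy, the unabsorbed part of the state at time $t$ is $\mathcal E(\tau_t')$, where $\tau'_0=\rho_0$ and $\tau'_{t+1}=\mathcal N(\bar\gamma_t+\Xi_t)(\tau'_t)$. Define also $\bar\tau_0=\rho_0$ and $\bar\tau_{t+1}=\mathcal N\bar\gamma_t(\bar\tau_t)$. Then $\tau_t'\succeq\bar\tau_t$ by induction, and (8) gives
$$\operatorname{Tr}\tau'_t-\operatorname{Tr}\tau'_{t+1}\ge\tfrac12\eta_t(\tau'_t)\ge\tfrac12\eta_t(\bar\tau_t)=\tfrac12(\operatorname{Tr}\bar\tau_t-\operatorname{Tr}\bar\tau_{t+1}).$$
Summing these inequalities over time, we obtain
$$C_t'=\tfrac12\operatorname{Tr}[c(\bar\gamma_t+\Xi_t)(\tau_t')]+1-\operatorname{Tr}\tau'_{t+1}\ \ge\ \tfrac12\Big(\operatorname{Tr}[c\,\bar\gamma_t(\bar\tau_t)]+1-\operatorname{Tr}\bar\tau_{t+1}\Big). \tag{9}$$

Complete $\bar\gamma_t$ to a channel $\gamma_t$ by adding the Kraus operators
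$$(I_X\otimes|e\rangle\langle i|)\Big(I-\sum_lK_{l,0}^\dagger K_{l,0}\Big)^{1/2},$$
with $e$ and $i$ as in the proof of Theorem 3.1. These commute with $\mathcal B$, so we obtain a $\mathcal B$-policy with the same memory spaces. The operator $\gamma_t(\tau_t)-\bar\gamma_t(\bar\tau_t)$ is positive and has trace $1-\operatorname{Tr}\bar\tau_{t+1}$. Since $c\preceq I$, the last parenthesis in (9) is at least $C_t$. This proves (b). ∎

### 8.2 Proof of Proposition 5.3

Let $\delta$ be the maximum in the statement, and fix a lane. To each basis vector of the two blocks attach the sequence
$$w=(u_k+u_k',\,v_k+v_k')_{k\ge1},$$
where primes refer to the second block and both strings are padded with zeros. The permutations $\mathsf a\otimes\mathsf a$ and $\mathsf r\otimes\mathsf r$ act on $w$ by the formulas that define $\mathsf a$ and $\mathsf r$. This is true even when $n\ne m$, because the formulas are linear and respect the padding.

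For a set $F$ of sequences, let $\nu(F)$ be the norm of the component of $\psi$ with $w\in F$. If one of $\mathsf a,\mathsf r,\mathsf r^{-1}$ maps $F$ into $F'$, then
$$\nu(F)\le\nu(F')+\delta. \tag{10}$$

Let $F_0=\{w:w_1\ne0\}$. The two sign tests give $\nu(F_0)\le\delta/2+\delta/2=\delta$. Partition the remaining nonzero sequences into $F_{10},F_{01},F_{11}$ according to their first nonzero entry. Put
$$x=\nu(F_{10}),\qquad y=\nu(F_{01}\cup F_{11}).$$

The map $\mathsf r$ permutes the three sets cyclically. By (10),
$$x\le\min\{\nu(F_{01}),\nu(F_{11})\}+\delta\le y/\sqrt2+\delta.$$
If $w\in F_{01}\cup F_{11}$ has its first nonzero entry at position $k\geq2$, then $\mathsf aw$ has first nonzero entry $(1,0)$ at position $k-1$. So $\mathsf a$ maps $F_{01}\cup F_{11}$ into $F_{10}\cup F_0$, and (10) gives $y\le x+2\delta$. The two inequalities imply $y\le11\delta$ and $x\le9\delta$.

Let $P_i$ be the projection onto $w=0$ in lane $i$. We have shown that
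$$\|\psi-P_i\psi\|\le\sqrt{1+81+121}\,\delta\le15\delta .$$
The conjugated tests give the same bound for the Hadamard conjugate $P_i'$. Telescoping over these $2\ell$ projections yields
$$\Big\|\psi-\prod_iP_i'P_i\,\psi\Big\|\le30\ell\delta. \tag{11}$$

The product in (11) factorizes over qubits. On each of the $2\ell\min(n,m)$ pairs of corresponding qubits, it is the projection onto $(|00\rangle+|11\rangle)/\sqrt2$. On each of the $2\ell|n-m|$ unmatched qubits, it is $2^{-1/2}|+\rangle\langle0|$.

Applying $\langle0|$ to the unmatched qubits increases neither the norm nor the Schmidt rank. A vector of norm at most $1$ and Schmidt rank at most $D$ has squared overlap at most $D/N$ with a maximally entangled vector of rank $N$. Therefore
$$\Big\|\prod_iP_i'P_i\,\psi\Big\|^2\le4^{-\ell|n-m|}\,\frac{4^{\ell n-1}}{4^{\ell\min(n,m)}}\le\frac14 .$$
Together with (11), this gives $30\ell\delta\ge1/2$. ∎
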